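# Barriers do not force a sphere: a counterexample to a theorem of Gerhardt, and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt's theorem on closed hypersurfaces of prescribed mean curvature asserts that, for $n\le 6$, two star-shaped barriers in a conformally flat $(n+1)$-manifold enclose a solution homeomorphic to $S^n$. No proof of this statement, simpler or otherwise, can be given, because it is false for $2\le n\le 6$. For all $p,q\ge1$ we construct smooth data satisfying the hypotheses, with $n=p+q$, whose only closed solution is $S^p\times S^q$. The verification uses only the second derivative test. We locate the error in the published argument. We then give short proofs of what remains true, including the case $n=1$.

## 1. Introduction

### The statement in question

Hypersurfaces are embedded unless we say otherwise. The mean curvature for a unit normal $\nu$ is $\operatorname{div}_M\nu$, so the unit sphere in $\mathbb R^{n+1}$ has mean curvature $n$ for its outer normal. This is the convention of [G, (1.2), (1.16)], where it is called the curvature with respect to $-\nu$.

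For a positive function $u$ on $S^n$ put $D_u=\{r\omega:0\le r<u(\omega)\}$. A *barrier configuration* consists of the following data.

- Functions $0<u_1<u_2$ in $C^{2,\alpha}(S^n)$. We write $D_i=D_{u_i}$, $M_i=\partial D_i$ and $\Omega=D_2\setminus\overline{D_1}$.
- A smooth metric $g=e^{2\psi}|dx|^2$ on $\overline\Omega$.
- A Lipschitz function $f$ on $\overline\Omega$ with $H_{M_1}\le f$ and $H_{M_2}\ge f$. Here $H$ is the mean curvature in $g$, for the outer normal of $D_i$.

The main theorem of [G], Theorem 0.3, is the following assertion.

> **(G)** If $n\le6$, every barrier configuration admits a $C^{2,\alpha}$ hypersurface $M\subset\overline\Omega$, homeomorphic to $S^n$, with $H=f$.

### Previous results

Bakelman–Kantor [BK] and Treibergs–Wei [TW] found star-shaped solutions between barriers in Euclidean space when $f>0$ and $\partial_r(rf)\le0$. Without monotonicity, minimization and the regularity theory of De Giorgi, Massari and Tamanini give a solution of unknown topology for $n\le6$, as noted in the introduction of [G]. The point of (G) was to control the topology.

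The paper [G] is cited in later work, for example in [Sch, §6] and [SS, §1]. I know of no other proof of (G), and of no earlier correction or counterexample. Sarnataro and Stryker [SS] showed that minimizing the prescribed mean curvature functional in an isotopy class can produce colliding sheets that do not solve the equation. This obstructs one method, but does not exclude other spherical solutions.

### Results

**Theorem 1.** *Let $n=p+q$ with $p,q\ge1$. There is a barrier configuration, with round spheres $M_1,M_2$, smooth $f$ and strict barrier inequalities, that has the following property. Exactly one closed connected $C^2$ hypersurface $\Sigma\subset\overline\Omega$ satisfies $H=f$ for some choice of unit normal, and $\Sigma$ is diffeomorphic to $S^p\times S^q$.*

*If $p,q\ge2$, one can take $f\equiv0$. In that case every closed immersed minimal hypersurface in $\overline\Omega$ has image $\Sigma$.*

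Since $S^p\times S^q$ is not homeomorphic to $S^n$, **(G) is false for $2\le n\le6$**. The theorem allows either orientation, and it allows hypersurfaces that do not separate the barriers.

For solutions that enclose the origin, as the hypersurface constructed in [G] does, there is an even simpler Euclidean example.

**Proposition 2.** *Let $\Sigma\subset\mathbb R^{n+1}$ be any smooth closed connected hypersurface enclosing $0$. There is a barrier configuration with $\psi=0$ in which $\Sigma$ is the only closed connected $C^2$ hypersurface that encloses $0$ and satisfies $H=f$ for its outer normal.*

One can repair (G) by giving up the topology, by giving up the equation where the hypersurface is tangent to rays, or by adding a hypothesis. Put

$$\Phi(x,\xi)=|x|\big(e^{\psi(x)}f(x)-n\langle D\psi(x),\xi\rangle\big),\qquad x\in\overline\Omega,\ \xi\in S^n .$$

**Theorem 3.** *Consider any barrier configuration with $n\le6$.*

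*(a) There is a closed connected $C^{2,\alpha}$ hypersurface in $\overline\Omega$ that encloses $0$ and satisfies $H=f$. In particular, (G) holds for $n=1$.*

*(b) There is a $C^1$ hypersurface $M\subset\overline\Omega$, homeomorphic to $S^n$ and enclosing $0$, with bounded weak mean curvature and $\langle x,\nu\rangle\ge0$. Its open subset $M^+=\{\langle x,\nu\rangle>0\}$ is $C^{2,\alpha}$ and satisfies $H=f$. Almost every ray from $0$ meets $M$ in exactly one point, which lies in $M^+$.*

*(c) If $\Phi(\cdot,\xi)$ is nonincreasing along rays for every $\xi$, then the conclusion of (G) holds.*

Theorem 1 and Proposition 2 are new. Part (a) is essentially known, and Proposition 2 shows that no restriction on the shape of its solution can be added. Part (c) is a conformal variant of [BK, TW].

Part (b) is the corrected conclusion of Gerhardt's construction, and its proof is the simplification offered here. We keep his iteration and his use of Tamanini's theorem. One minimization and one touching argument replace his gradient estimate, continuity method, variational inequalities and rearrangement. No result of [G] is used.

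### Two formulas

If $g=e^{2\psi}g_0$, and $\hat H$ and $\nu$ are the mean curvature and unit normal in $g_0$, then

$$e^\psi H=\hat H+n\langle\nabla\psi,\nu\rangle. \tag{1}$$

For a $C^2$ function $w$ on the ambient space we have, in the metric $g_0$,

$$\Delta_Mw=\operatorname{tr}_{TM}\nabla^2w-\hat H\langle\nabla w,\nu\rangle. \tag{2}$$

We also use the usual comparison principle. If two $C^2$ domains are nested and share a boundary point, the mean curvature of the smaller one at that point is at least that of the larger one.

## 2. Proof of Proposition 2

Let $W$ be the domain enclosed by $\Sigma$. Let $d$ be the signed distance to $\Sigma$, negative in $W$. Choose $\varepsilon>0$ so that $\{|d|\le3\varepsilon\}$ is a smooth tubular neighbourhood and $d(0)<-3\varepsilon$. The sets $K_\pm=\{\pm d\ge2\varepsilon\}$ are retracts of the two sides of $\Sigma$, so they are connected.

Take $a\in C_c^\infty(\mathbb R^{n+1})$ equal to $\Delta d$ on $\{|d|\le2\varepsilon\}$. Put $f=a-\Lambda d$, with $\Lambda$ so large that

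$$f>n/\varepsilon\ \text{ on }\{d\le-\varepsilon\},\qquad f<-n/\varepsilon\ \text{ on }\{d\ge\varepsilon\}.$$

Then $M_1=\partial B_\varepsilon(0)$ and a large sphere $M_2$ are barriers, and $\Sigma$ is a solution.

Let $M=\partial E\subset\overline\Omega$ be a solution, with $E$ bounded and open and $0\in E$.

The function $\operatorname{dist}(\cdot,E^c)$ never equals $\varepsilon$ on $K_-$. Otherwise a ball of radius $\varepsilon$ would touch $M$ from inside at a point where $d\le-\varepsilon$, giving $H\le n/\varepsilon<f$. This function is at least $\varepsilon$ at $0$, so it exceeds $\varepsilon$ on all of $K_-$.

Similarly, $\operatorname{dist}(\cdot,E)$ never equals $\varepsilon$ on $K_+$, since a ball touching from outside would give $H\ge-n/\varepsilon>f$. It is large near infinity, so it exceeds $\varepsilon$ on $K_+$. Hence $K_-\subset E$ and $K_+\cap\overline E=\emptyset$.

If $\min_{E^c}d<0$, a smooth level set of $d$ therefore touches $M$ from inside, and at that point $H\le\Delta d<f$. If $\max_{\overline E}d>0$, a smooth level set touches $M$ from outside, and there $H\ge\Delta d>f$. Both are impossible. So $W\subset E\subset\overline W$, and $M=\Sigma$. ∎

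## 3. Proof of Theorem 1

We sweep out each side of a product of spheres in $S^{n+1}$ by hypersurfaces that no solution can touch. Each sweepout must pass through one handle. For $p,q\ge2$ the curvature of the handle has the favourable sign, as in the handle constructions of Lawson and Michelsohn [LM]. In general we use two bumps of $f$ of opposite signs, one for each orientation of the solution.

We use the following consequence of compactness three times.

> (∗) Let $F_1,F_2$ be continuous on a compact set, with $F_2\ge0$, and with $F_1>0$ wherever $F_2=0$. Then $F_1+\lambda F_2>0$ for all large $\lambda$.

### 3.1. The data

Let $S$ be the unit sphere in $\mathbb R^{p+1}\times\mathbb R^{q+1}$, with coordinates $x=(x_0,\dots,x_p)$ and $y=(y_0,\dots,y_q)$. In this section all derivatives and lengths refer to the round metric $g_0$. Define $\theta\in[0,\pi/2]$ and, where $x\neq0$, $t\in[0,\pi]$ by

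$$|x|=\cos\theta,\qquad |y|=\sin\theta,\qquad x_0=-|x|\cos t .$$

Put $\delta=\pi/20$ and

$$\Sigma=\{\theta=\pi/4\},\qquad B=\{x_0>\cos3\delta\},\qquad B'=\{y_0>\cos3\delta\},\qquad \overline\Omega=S\setminus(B\cup B').$$

The round balls $B$ and $B'$ lie in $\{\theta<3\delta\}$ and $\{\theta>7\delta\}$ respectively. So $\Sigma\cong S^p\times S^q$ lies in $\Omega$.

Stereographic projection from the centre of $B'$ maps $\overline\Omega$ conformally onto the region between two nested round spheres. These are the images of $M_1=\partial B$ and $M_2=\partial B'$. Both are radial graphs about the centre of the inner one.

Fix a smooth function $\Psi_0$ on $[0,\pi/2]$, constant near each endpoint, with

$$\Psi_0'(\theta)=p\tan\theta-q\cot\theta+K(\theta-\pi/4)\qquad\text{on }[\delta,9\delta].$$

Here $K>0$ is fixed so large that

$$\Psi_0'(3\delta)<-n\cot3\delta,\qquad \Psi_0'(7\delta)>n\cot3\delta. \tag{3}$$

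Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,3\delta]$ and to $0$ on $[4\delta,\pi/2]$. For a constant $A>0$, to be chosen last, define the smooth function

$$\Psi=\Psi_0(\theta)+A\,\chi(\theta)\Big(1+\frac{x_0}{|x|}\Big)+A\,\chi\big(\tfrac\pi2-\theta\big)\Big(1+\frac{y_0}{|y|}\Big)$$

on $S$. On $\{\theta\le3\delta\}$ it equals $\Psi_0(\theta)+A(1-\cos t)$.

In §3.3 we choose a smooth function $h$, independent of $A$, with compact support in $U\cup U'$, where

$$U=\{\theta<\delta,\ x_0<0\},\qquad U'=\{\theta>9\delta,\ y_0<0\}.$$

Our data are

$$g=e^{2\Psi/n}g_0,\qquad f=e^{-\Psi/n}h .$$

The ambient manifold $(S,g)$ is compact, hence complete. All the conditions above are symmetric under the exchange $(x,p,\theta)\leftrightarrow(y,q,\pi/2-\theta)$.

By (1), a connected hypersurface $M$ with unit normal $\nu$ solves $H=f$ for one of its two orientations exactly when

$$\hat H+\langle\nabla\Psi,\nu\rangle=\sigma h\qquad\text{for a constant }\sigma\in\{1,-1\}. \tag{4}$$

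Suppose that (4) holds, that $w$ is smooth near $z\in M$, that $w|_M$ has a local maximum at $z$, and that $\nabla w=-|\nabla w|\nu\ne0$ at $z$. Then $\Delta_Mw\le0$ and (2) give

$$Q[w]+\sigma h\le0\ \text{ at }z,\qquad\text{where}\quad Q[w]:=\frac{\operatorname{tr}_{(\nabla w)^\perp}\nabla^2w+\langle\nabla\Psi,\nabla w\rangle}{|\nabla w|}. \tag{5}$$

We also need the derivatives of $t$. On $\{x\ne0\}$ the metric is a warped product $|x|^2g_{S^p}+g'$, where $g'$ is a metric on the ball $\{|y|<1\}$. The function $t$ is the distance from a point in the factor $S^p$. So, for $0<t<\pi$, the vector $\nabla t$ is orthogonal to the gradient of every function of $y$, and

$$|\nabla t|=\frac1{|x|},\qquad \nabla^2t=\cot t\,(g_{S^p}-dt^2)-d\log|x|\otimes dt-dt\otimes d\log|x|. \tag{6}$$

### 3.2. The barrier inequalities

The outer normal of $B$ is $\nu=-\nabla x_0/\sin3\delta$. Using (6), we find on $\partial B$

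$$\hat H+\langle\nabla\Psi,\nu\rangle=n\cot3\delta+\langle\nabla\Psi_0,\nu\rangle-A\,\frac{\sin^2t}{|x|\sin3\delta}.$$

At points of $\partial B$ where $\sin t=0$, we have $t=\pi$, $\theta=3\delta$ and $\nu=\nabla\theta$. There the right side is negative by (3). By (∗), it is negative on all of $\partial B$ for large $A$.

Thus $H_{M_1}<0=f$. By symmetry, $H_{M_2}>0=f$ for the normal pointing into $B'$. So we have a barrier configuration for all large $A$.

### 3.3. Two test functions, and the choice of $h$

Let

$$T=\{\theta\le2\delta\}\setminus B,\qquad Z=T\cap\{t=0\}.$$

The set $T$ is compact, and $t<\pi$ on $T$. The set $Z$ is a closed disc parametrized by $y$.

Fix $b\in\mathbb R^{q+1}$ with $0<2|b|<\sin2\delta-\sin\delta$. For $\sigma=\pm1$ put $G_\sigma=m|y-\sigma b|^2$. Since $\sin2\delta-|b|>\sin\delta+|b|$, we can fix $m>0$ so large that

$$\min_{\{\theta=2\delta\}}G_\sigma>\max_{\{\theta\le\delta\}}G_\sigma+2\pi. \tag{7}$$

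On $Z$, the gradient of $G_\sigma$ vanishes only at the point $z_\sigma$ where $y=\sigma b$. The points $z_1$ and $z_{-1}$ are distinct, and both lie in $U$ because $|b|<\sin\delta$.

For $L\ge1$ define

$$k(t)=2t+L^{-1}e^{-Lt},\qquad w_\sigma=k(t)-G_\sigma .$$

Then $1\le k'\le2$ and $k''=Le^{-Lt}$. The function $w_\sigma$ is continuous on $T$ and smooth near every point of $T\setminus Z$.

**Claim.** There are constants $c,C>0$, independent of $L$ and $A$, such that on $T\setminus Z$

$$Q[w_\sigma]\ \ge\ -C+c\Big(\frac{p-1}{t}+Le^{-Lt}|\nabla G_\sigma|^2+A\sin t\Big). \tag{8}$$

*Proof.* We drop the index $\sigma$. The quantity $|\nabla w|^2=k'^2|\nabla t|^2+|\nabla G|^2$ lies between $1$ and a constant independent of $L$ and $A$. We have

$$\nabla^2w=k''dt^2+k'\nabla^2t-\nabla^2G .$$

The hyperplane $\Pi=(\nabla w)^\perp$ contains the $p-1$ directions tangent to $S^p$ and orthogonal to $\nabla t$. Hence

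$$\begin{aligned}
\operatorname{tr}_\Pi dt^2&=|\nabla t|^2-\frac{k'^2|\nabla t|^4}{|\nabla w|^2}=\frac{|\nabla t|^2|\nabla G|^2}{|\nabla w|^2},\\
\operatorname{tr}_\Pi\nabla^2t&=\frac{(p-1)\cot t}{|x|^2}+O(1),\\
\langle\nabla\Psi,\nabla w\rangle&=Ak'\sin t\,|\nabla t|^2-\langle\nabla\Psi_0,\nabla G\rangle .
\end{aligned}$$

The $O(1)$ term, $\nabla^2G$, $\langle\nabla\Psi_0,\nabla G\rangle$ and $\cot t-1/t$ are all bounded on $T\setminus Z$ independently of $L$ and $A$. This proves (8). ∎

We now make three choices, in this order, each for both signs $\sigma$.

1. Choose $h|_U\in C_c^\infty(U)$ with $h(z_\sigma)=\sigma(C+1)$.
2. By (∗), choose $L$ so that $\sigma h-C+cL|\nabla G_\sigma|^2>0$ on $Z$.
3. By (∗), for all large $A$ we have $\sigma h-C+cLe^{-Lt}|\nabla G_\sigma|^2+cA\sin t>0$ on $T$.

Together with (8), this gives

$$Q[w_\sigma]+\sigma h>0\qquad\text{on }T\setminus Z,\quad\sigma=\pm1. \tag{9}$$

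If $p\ge2$, we may instead take $h|_U=0$ and $L=1$. Indeed, $c/t>C$ for small $t$, and $cA\sin t>C$ on the rest of $T$ for large $A$. So (9) again follows from (8).

Choose $h|_{U'}$ by the symmetric construction. Finally, fix $A$ large enough for both constructions and for §3.2.

### 3.4. Every solution is $\Sigma$

Let $M\subset\overline\Omega$ be a closed connected $C^2$ solution. By the Jordan–Brouwer theorem, $S\setminus M$ has two components, and one of them contains $B$. Let $V$ be the closure of the other. Let $\nu$ point into $V$, and let $\sigma$ be the sign for which (4) holds. The first derivative test gives:

> (∗∗) If $v$ is $C^1$ near $z$, $v|_V$ has a local maximum at $z$, and $\nabla v(z)\ne0$, then $z\in M$ and $\nabla v=-|\nabla v|\nu$ at $z$.

**Step 1: $V$ does not meet $\{\theta\le\delta\}$.** Suppose it does. Let $z$ maximize $w_\sigma$ on the compact set $V\cap\{\theta\le2\delta\}\subset T$. The oscillation of $k$ on $[0,\pi]$ is at most $2\pi$, so (7) gives $\theta(z)<2\delta$. Thus $z$ is a local maximum of $w_\sigma|_V$.

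If $z\notin Z$, then (∗∗) and (5) contradict (9).

Suppose $z\in Z$. Since $|x_1|\le\sin t\le t$, we have $k(t)\ge k(0)\pm x_1$, with equality at $z$. So both smooth functions $\pm x_1-G_\sigma$ have a local maximum on $V$ at $z$. At that point $\nabla x_1$ is a unit vector orthogonal to $\nabla G_\sigma$. The two gradients $\pm\nabla x_1-\nabla G_\sigma$ are therefore nonzero, distinct and of equal length. This contradicts (∗∗).

So $M$ avoids $\{\theta\le\delta\}$. The symmetric argument, with $V$, $\nu$ and $\sigma$ redefined using $B'$, shows that $M$ avoids $\{\theta\ge9\delta\}$.

**Step 2: $M=\Sigma$.** On $\{\delta<\theta<9\delta\}$ we have $h=0$, so (4) holds for both normals of $M$. The level sets of $\theta$ have $\hat H=q\cot\theta-p\tan\theta$ for the normal $\nabla\theta$. In this region, therefore,

$$Q[\theta]=-Q[-\theta]=K(\theta-\tfrac\pi4)+A\chi'(\theta)\Big(1+\frac{x_0}{|x|}\Big)-A\chi'\big(\tfrac\pi2-\theta\big)\Big(1+\frac{y_0}{|y|}\Big).$$

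The second term is nonpositive and vanishes for $\theta\ge4\delta$. The third is nonnegative and vanishes for $\theta\le6\delta$. So $Q[\theta]$ has the same sign as $\theta-\pi/4$. In particular it vanishes on $\Sigma$, which says that $\Sigma$ is a solution.

Applying (5) to $w=\theta$ gives $\max_M\theta\le\pi/4$. Applying it to $w=-\theta$ gives $\min_M\theta\ge\pi/4$. Thus $M$ is an open and closed subset of the connected hypersurface $\Sigma$, and $M=\Sigma$.

**The immersed case.** Let $p,q\ge2$ and $h=0$, and let $M$ be a closed immersed minimal hypersurface in $\overline\Omega$. In Step 1, maximize over $M$ instead of $V$.

If $z\notin Z$, then (5) applies, because (4) holds for either local normal. This contradicts (9). If $z\in Z$, all four vectors $\pm\nabla x_i-\nabla G_\sigma$, $i=1,2$, are normal to a sheet of $M$ through $z$. Then so are the independent vectors $\nabla x_1$ and $\nabla x_2$, which is impossible. Step 2 is unchanged. ∎

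## 4. The error in the published proof

Gerhardt obtains his hypersurface as a limit $\partial E$ of graphs $\partial E_k$ in $S^n\times\mathbb R$. To pass to the limit in the equation, he must show that the vertical part of $\partial E$ over the jumps of the limit function has zero area. This rests on [G, Lemma 4.3], which claims that $\partial E$ has zero area over any compact $K\subset S^n$ with $\mathcal H^{n-1}(K)<\infty$.

Put $O=(S^n\setminus K)\times\mathbb R$. Formula (4.5), in the proof of that lemma, differentiates $(\chi_{E_k}-\chi_E)\chi_O$ by the product rule. But $\chi_O=1$ almost everywhere, so $D\chi_O=0$ and $D(\chi_E\chi_O)=D\chi_E$. The rule as used therefore asserts that

$$D\chi_E=\chi_O\,D\chi_E .$$

This is exactly the conclusion of the lemma, so the argument is circular. Graphs can converge smoothly, as hypersurfaces, to a limit containing a vertical strip, and the identity then fails.

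## 5. Proof of Theorem 3

Throughout this section $n\le6$. The symbols $\hat H$, $\nu$ and $\operatorname{Per}$ denote Euclidean mean curvature, outer normal and perimeter.

### 5.1. Standard tools

A set $E\subset\mathbb R^{n+1}$ of finite perimeter is *$\kappa$-almost minimal* if

$$\operatorname{Per}(E;B_\rho)\le\operatorname{Per}(F;B_\rho)+\kappa\rho^{n+1}$$

for every ball $B_\rho$ of radius $\rho\le1$ and every $F$ with $F\triangle E\Subset B_\rho$. We use Tamanini's theorem [T1, T2], which for $n\le6$ says the following.

- **Regularity.** Up to a null set, an almost minimal set is an open set with $C^{1,\beta}$ boundary, for some $\beta>0$.
- **Convergence.** If $\kappa$-almost minimal sets $E_j$ converge to $E$ in $L^1$, then $E$ is almost minimal. If moreover $x_j\in\partial E_j$ and $x_j\to x$, then $x\in\partial E$ and $\nu_j(x_j)\to\nu(x)$.

It has the following consequence.

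> **(C)** Any sequence of $\kappa$-almost minimal sets with $D_1\subset E_j\subset D_2$ has a subsequence whose boundaries are graphs over a limit $\partial E$ and converge to it in $C^1$. In particular they are homeomorphic to $\partial E$.

To see this, note that the perimeters are bounded, so a subsequence converges in $L^1$ to a set $E$. Take a smooth vector field $Y$ with $\langle Y,\nu\rangle>0$ on $\partial E$. Its flow gives a collar $\partial E\times[-\varepsilon,\varepsilon]$. For large $j$, the boundary $\partial E_j$ lies in the middle half of the collar and satisfies $\langle Y,\nu_j\rangle>0$. By $L^1$ convergence, each flow segment starts in $E_j$ and ends outside it. It therefore crosses $\partial E_j$ exactly once. Convergence of points and normals gives $C^1$ convergence of the resulting graphs.

We also use elliptic regularity [GT]: a $C^{1,\beta}$ weak solution of $H=f$, with $f$ Lipschitz, is $C^{2,\alpha}$ for every $\alpha<1$.

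### 5.2. Minimizing between the barriers

Extend $\psi$ to a smooth compactly supported function on $\mathbb R^{n+1}$. Put

$$P(F)=\int_{\partial^*F}e^{n\psi}\,d\mathcal H^n,\qquad dV=e^{(n+1)\psi}dx,\qquad J_f(F)=P(F)-\int_{F\cap\Omega}f\,dV .$$

**Lemma 4.** *The functional $J_f$ has a minimizer $E$ among sets $F$ with $D_1\subset F\subset D_2$. It is $\kappa$-almost minimal, where $\kappa$ depends only on $u_1,u_2,\psi$ and a bound for $|f|$. Its boundary is $C^{2,\alpha}$ and satisfies $H=f$.*

*Proof.* A minimizer exists by compactness and lower semicontinuity. We remove the obstacles by a standard calibration argument.

Let $X_i$ be the $g$-unit normal field of the level sets of $|x|-u_i(x/|x|)$, cut off near $0$ and near infinity. Then $X_i$ is $C^1$, $|X_i|_g\le1$, and $\operatorname{div}_gX_i=H_{M_i}$ on $M_i$. Extend $f$ continuously to $\mathbb R^{n+1}$ with the same bound, and set

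$$\tilde f=\max(f,\operatorname{div}_gX_1)\ \text{ in }D_1,\qquad \tilde f=f\ \text{ on }\overline\Omega,\qquad \tilde f=\min(f,\operatorname{div}_gX_2)\ \text{ outside }\overline{D_2}.$$

This function is bounded, and the barrier inequalities make it continuous.

For a bounded set $F$ of finite perimeter, the divergence theorem gives

$$I_i(F):=P(F)-\int_F\operatorname{div}_gX_i\,dV=\int_{\partial^*F}\big(1-g(X_i,e^{-\psi}\nu_F)\big)e^{n\psi}\,d\mathcal H^n .$$

The integrand is nonnegative, and it vanishes on $M_i$ with its outer normal. Up to null sets, the oriented reduced boundary of a union or intersection of two sets consists of pieces of their oriented reduced boundaries [M, Theorem 16.3]. Hence

$$I_1(F\cup D_1)\le I_1(F),\qquad I_2(F\cap D_2)\le I_2(F).$$

By the definition of $\tilde f$, neither operation increases $\tilde J(F):=P(F)-\int_F\tilde f\,dV$. On admissible sets, $\tilde J-J_f$ is constant. So $E$ minimizes $\tilde J$ among all bounded sets.

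Comparison with $E\setminus B_\rho$ gives $\operatorname{Per}(E;B_\rho)\le C\rho^n$ for $\rho\le1$. Since $e^{n\psi}$ is Lipschitz, comparison with any $F$ such that $F\triangle E\Subset B_\rho$ gives

$$(1-C\rho)\operatorname{Per}(E;B_\rho)\le\operatorname{Per}(F;B_\rho)+C\rho^{n+1}.$$

These two inequalities prove almost minimality. Thus $\partial E\subset\overline\Omega$ is $C^{1,\beta}$. Varying it locally as a graph shows that $H=\tilde f=f$ weakly, and elliptic regularity completes the proof. ∎

**Proof of (a).** Let $E_0$ be the component of $E$ containing $D_1$. Take the component of $\partial E_0$ through a point farthest from $0$. It encloses $E_0$, and its outer normal is that of $E$, so it is the required solution. For $n=1$ it is homeomorphic to a circle. ∎

### 5.3. A penalty makes the minimizer a graph

Extend $\Phi$ to $(\mathbb R^{n+1}\setminus\{0\})\times S^n$ so that it is constant in $x$ along each radial segment outside $\Omega$. The extension is locally Lipschitz. Fix $\Lambda_0\ge0$ such that $\Phi(x,\xi)-\Lambda_0\log|x|$ is nonincreasing along rays for every $\xi$.

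Let $\Lambda>\Lambda_0$, and let $v$ be a Lipschitz function on $S^n$ with $u_1\le v\le u_2$. Put

$$f_v(x)=f(x)-\frac{\Lambda e^{-\psi(x)}}{|x|}\log\frac{|x|}{v(x/|x|)} .$$

Then $f_v\ge f$ on $M_1$ and $f_v\le f$ on $M_2$, so Lemma 4 applies to $f_v$.

**Lemma 5.** *The minimizer $E$ of $J_{f_v}$ given by Lemma 4 equals $D_u$ for a Lipschitz function $u$ with $u_1\le u\le u_2$.*

*Proof.* By (1), on $\partial E$ we have

$$|x|\hat H=\Phi_v(x,\nu),\qquad\text{where}\quad \Phi_v(x,\xi):=\Phi(x,\xi)-\Lambda\log\frac{|x|}{v(x/|x|)} .$$

For a rotation $R$, let $s=s(R)$ be the least number $s\ge0$ such that $e^{-s'}R\overline E\subset\overline E$ for all $s'\ge s$. It exists because $\overline E$ is compact and contains a neighbourhood of $0$.

If $s>0$, then $e^{-s}RE$ touches $\partial E$ from inside at a point $x'=e^{-s}Rx$ with $x\in\partial E$. There $\nu(x')=R\nu(x)$ and $|x'|\hat H(x')\le|x|\hat H(x)$. Writing $\nu=\nu(x)$, we obtain

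$$\begin{aligned}
\Phi_v(x,\nu)&\ge\Phi_v(e^{-s}Rx,R\nu)\\
&\ge\Phi_v(Rx,R\nu)+(\Lambda-\Lambda_0)s\\
&\ge\Phi_v(x,\nu)-C_v\|R-I\|+(\Lambda-\Lambda_0)s .
\end{aligned}$$

So $s(R)\le C'\|R-I\|$ for every $R$, with $C'=C_v/(\Lambda-\Lambda_0)$.

Taking $R=I$ shows that $\overline E$ is star-shaped, say $\overline E=\{r\omega:0\le r\le u(\omega)\}$. For general $R$ we get

$$\log u(R\omega)\ge\log u(\omega)-C'\|R-I\|.$$

Any two points $\omega,\omega'\in S^n$ are related by a rotation with $\|R-I\|=|\omega-\omega'|$. Hence $\log u$ is Lipschitz, and $E=D_u$. ∎

### 5.4. Passing to the limit

**Proof of (b).** Fix $\Lambda=\Lambda_0+1$ and $v_0=u_2$. Inductively, let $f_j=f_{v_{j-1}}$, and let $E_j=D_{v_j}$ be the minimizer of $J_{f_j}$ from Lemma 5.

As in the minimizing movement scheme of [ATW], we compare $E_j$ with $E_{j-1}$. The function $f-f_j$ has the same sign as $|x|-v_{j-1}(x/|x|)$ and is comparable to it in size. So $J_{f_j}(E_j)\le J_{f_j}(E_{j-1})$ gives

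$$J_f(E_{j-1})-J_f(E_j)\ \ge\int_{E_j\triangle E_{j-1}}|f-f_j|\,dV\ \ge\ c\int_{S^n}(v_j-v_{j-1})^2,$$

with $c>0$ independent of $j$. Since $J_f$ is bounded below, $v_j-v_{j-1}\to0$ in $L^2(S^n)$.

The radial projection $\partial E_j\to S^n$ is bijective, with Jacobian $\langle x,\nu_j\rangle/|x|^{n+1}\ge0$. Therefore

$$\int_{\partial E_j}|f_j-f|^2\,\langle x,\nu_j\rangle\,d\mathcal H^n\le C\int_{S^n}(v_j-v_{j-1})^2\longrightarrow0. \tag{10}$$

The $f_j$ are uniformly bounded. By Lemma 4 and (C), a subsequence of the spheres $\partial E_j$ converges in $C^1$ to a $C^{1,\beta}$ hypersurface $M\subset\overline\Omega$. It is homeomorphic to $S^n$, encloses $0$, and satisfies $\langle x,\nu\rangle\ge0$.

Near a point of $M$, write $\partial E_j$ as the graph of a function $\eta_j$ over the tangent plane of $M$. The $\eta_j$ converge in $C^1$ and satisfy

$$-\operatorname{div}\frac{D\eta_j}{\sqrt{1+|D\eta_j|^2}}=e^\psi f_j-n\langle D\psi,\nu_j\rangle. \tag{11}$$

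The right sides are uniformly bounded, so $M$ has bounded weak mean curvature. Near a point of $M^+$, (10) shows that $f_j-f\to0$ in $L^2$ on these graphs. So $M^+$ solves $H=f$ weakly, and hence classically.

Finally, $M\setminus M^+$ is the critical set of the radial projection $M\to S^n$. Its image has measure zero by the area formula. Every other ray meets $M$ only transversally and outwards, and so meets it exactly once. ∎

**Proof of (c).** Now we may take $\Lambda_0=0$. Apply Lemma 5 with $v=u_2$ and $\Lambda=1/j$. This gives radial graphs with $H=f_j$, where $f_j\to f$ uniformly. By Lemma 4, (C) and (11), a subsequence converges to a hypersurface homeomorphic to $S^n$ that solves $H=f$ weakly everywhere. By elliptic regularity it is $C^{2,\alpha}$. ∎

**Remark.** The exceptional set in (b) cannot be removed. For the data of Theorem 1 with $n\le6$, the set $M\setminus M^+$ must have positive area. Otherwise the sphere $M$ would be a weak solution everywhere, and hence a classical one.
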